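# Sharp restricted isometry bounds for sparse reconstructions from nonlinear measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun and Tang proved that norm minimization stably reconstructs sparse signals from nonlinear measurements $F(x)$ when $F$ is close to a linear operator with a small restricted isometry constant. We show that no linear operator is needed: it suffices that $F$ nearly preserves the length of sparse increments. For $s$-sparse signals and $\ell^1$-minimization, we determine the optimal bound on this nonlinear restricted isometry constant. It is $\delta_{2s}=1/2$, and more generally $\delta_k=k/(k+2s)$ for $k\ge 3s/2$. In particular, the sharp linear bound $1/\sqrt2$ of Cai and Zhang fails for nonlinear maps. For arbitrary sparse approximation triples we obtain a bound of optimal order.

We then return to maps close to a linear operator. We weaken the condition of Sun and Tang for every triple. In the classical setting we find the exact trade-off between the restricted isometry constant and the distance from linearity.

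## 1. Introduction

All spaces are real, and $\|\cdot\|$ denotes a Hilbert space norm. Let $\mathbf A=\bigcup_{i\in I}\mathbf A_i$ be a union of closed subspaces of a Hilbert space $\mathbf H_1$, with orthogonal projections $P_i$. Write $2\mathbf A=\mathbf A+\mathbf A$ and $4\mathbf A=2\mathbf A+2\mathbf A$. Let $\mathbf M$ be a Banach space with $\mathbf A\subset\mathbf M\subset\mathbf H_1$, and put $\sigma(x)=\inf_{z\in\mathbf A}\|x-z\|_{\mathbf M}$. We call $(\mathbf A,\mathbf M,\mathbf H_1)$ a *sparse approximation triple* if

- (i) $\|x\|\le\|x\|_{\mathbf M}$ on $\mathbf M$, and $s_{\mathbf A}:=\sup_{0\ne x\in\mathbf A}\|x\|_{\mathbf M}^2/\|x\|^2<\infty$;
- (ii) the infimum $\sigma(x)$ is attained for each $x\in\mathbf M$;
- (iii) $\|x\|_{\mathbf M}=\|P_ix\|_{\mathbf M}+\|x-P_ix\|_{\mathbf M}$ for all $x\in\mathbf M$ and $i\in I$;
- (iv) the linear span of $\mathbf A$ is dense in $\mathbf H_1$.

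The notion is due to Sun and Tang [14], whose axioms imply these four. By (iii), $\|x-y\|_{\mathbf M}=\|P_ix-y\|_{\mathbf M}+\|x-P_ix\|_{\mathbf M}$ for $y\in\mathbf A_i$. So the best approximators of $x$ from $\mathbf A$ are the vectors $P_ix$ of largest $\mathbf M$-norm. Set
$$a_{\mathbf A}=\sup\frac{\|u_1\|^2}{\|u_0\|_{\mathbf M}^2},\qquad \rho=\sqrt{a_{\mathbf A}s_{\mathbf A}},$$
where $u_0$ is a best approximator of some $0\neq x\in\mathbf M$ and $u_1$ is one of $x-u_0$. In the *classical setting*, $\mathbf A$ consists of the $s$-sparse sequences on a countable set with at least $2s$ elements, $\mathbf M=\ell^1$ and $\mathbf H_1=\ell^2$. Then $s_{\mathbf A}=s$, $a_{\mathbf A}=1/s$ and $\rho=1$.

Throughout, $F$ is a continuous map from $\mathbf M$ to a Hilbert space $\mathbf H_2$. Given $x^0\in\mathbf M$ and $\varepsilon\ge0$, consider the problem
$$\text{minimize }\|x\|_{\mathbf M}\quad\text{subject to}\quad\|F(x)-F(x^0)\|\le\varepsilon.\tag{1.1}$$
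Every solution $x^*$ satisfies
$$\|x^*\|_{\mathbf M}\le\|x^0\|_{\mathbf M}\quad\text{and}\quad\|F(x^*)-F(x^0)\|\le\varepsilon.\tag{1.2}$$
We say that $F$ *admits stable reconstruction* if there is a constant $C$ such that (1.2) always implies
$$\|x^*-x^0\|\le C\big(\sqrt{a_{\mathbf A}}\,\sigma(x^0)+\varepsilon\big),\qquad\|x^*-x^0\|_{\mathbf M}\le C\big(\sigma(x^0)+\sqrt{s_{\mathbf A}}\,\varepsilon\big).\tag{1.3}$$

For $\Sigma\subset\mathbf M$, the *restricted isometry constant* $\delta_\Sigma(F)$ is the least $\delta\ge0$ such that
$$(1-\delta)\|z\|^2\le\|F(x+z)-F(x)\|^2\le(1+\delta)\|z\|^2,\qquad x\in\mathbf M,\ z\in\Sigma.\tag{1.4}$$
We write $\delta_k(F)$ when $\Sigma$ is the set of $k$-sparse sequences. For linear maps this is the usual constant. For a bounded linear operator $T:\mathbf H_1\to\mathbf H_2$, let $\gamma_{F,T}(\Sigma)$ be the least $\gamma$ such that
$$\|F(x+z)-F(x)-Tz\|\le\gamma\|z\|,\qquad x\in\mathbf M,\ z\in\Sigma.$$

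With $\delta=\delta_{2\mathbf A}(T)$ and $\gamma=\gamma_{F,T}(2\mathbf A)$, Sun and Tang [14, Theorem 5.4] obtain stable reconstruction when
$$\sqrt2(\sqrt\delta+\gamma)+4\gamma_{F,T}(4\mathbf A)+\Big(\sqrt\delta+3\gamma+4\sqrt{\delta_{4\mathbf A}(T)}\Big)\rho<1.\tag{1.5}$$
They deduce this from a criterion [14, Theorem 4.1] that also keeps $F$ close to linear. Its hypotheses force
$$\|F(x)-F(y)-F(x-y)\|\le\tfrac12\|F(x-y)\|,\qquad x,y\in\mathbf A_i,\ i\in I.\tag{1.6}$$

**Question 1**: *Does (1.4) alone guarantee reconstruction in the classical setting, and how large may $\delta$ be?*

For linear maps and $k\ge4s/3$, Cai and Zhang [5] proved that $\delta_k<\sqrt{1-s/k}$ suffices and is sharp for large $s$. For $k=2s$ this reads $\delta_{2s}<1/\sqrt2$, matching examples of Davies and Gribonval [9]. Our main result, in Section 3, is that for nonlinear maps and each pair $k\ge3s/2$, the exact threshold is
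$$\delta_k(F)=\frac{k}{k+2s},\qquad\text{in particular}\qquad\delta_{2s}(F)=\frac12.$$
Below the threshold, reconstruction is stable. At the threshold, sparse signals are still recovered exactly. Above it, recovery fails for some $C^\infty$ map.

This contains the classical case of [14, Theorem 5.4]. Indeed, (1.5) then forces $\delta<0.172$ and $\gamma<0.119$. Hence $(\sqrt{1+\delta}+\gamma)/(\sqrt{1-\delta}-\gamma)<\sqrt3$, and a scalar multiple of $F$ has $\delta_{2s}<1/2$.

Other general results on nonlinear measurements concern different decoders. Blumensath [4] treats iterative hard thresholding when the Jacobians are restricted isometries and the linearization error is small. Ehler, Fornasier and Sigl [10] study greedy and thresholding methods for quasi-linear maps. Keriven and Gribonval [12] characterize the existence of an instance optimal decoder by a nonlinear lower isometry bound, using residual minimization over the model set. Chen and Maleki [7] prove instance optimality of hard thresholding under an approximate invertibility condition on a gradient map. To our knowledge, no sharp threshold for (1.1) was known for general nonlinear maps.

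**Question 2**: *Which bound on $\delta_{2\mathbf A}(F)$ suffices for an arbitrary triple?*

In Section 4 we prove that $\delta_{2\mathbf A}(F)<1/(1+3\rho)$ suffices and that the order $1/\rho$ is optimal. Even for linear maps, the bound in [14, Corollary 5.5] is $(\sqrt2+\rho)^{-2}$. Example 4.3 gives maps that satisfy our condition but violate both (1.5) and (1.6).

**Question 3**: *If $F$ is close to a linear operator, what is the optimal form of (1.5)?*

In Section 5 we replace (1.5), for every triple, by the weaker condition
$$(\delta+\gamma)\sqrt{1+(1+\rho)^2}<1.$$
In the classical setting we find the optimal condition that is independent of $s$. It holds in particular when $\delta+\gamma<1/\sqrt2$.

We do not determine the threshold for $k<3s/2$, nor the best constant in Question 2. As in [14], the results concern solutions of the generally nonconvex problem (1.1), and not the cost of computing them.

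## 2. Increments in non-sparse directions

In this section, we bound the increments of $F$ in directions that are not sparse. The upper bound uses both inequalities in (1.4), and this is what leads to the sharp constant.

**Theorem 2.1.** *Let $k\ge2$ and $0\le\delta<1$. Let $(e_j)$ be a finite or infinite orthonormal sequence in $\mathbf M$, and assume that (1.4) holds for every linear combination $z$ of at most $k$ of its terms. If $w\in\ell^1$ and $\sum_jw_je_j$ converges in $\mathbf M$, then for all $y\in\mathbf M$,*
$$\Big\|F\Big(y+\sum_jw_je_j\Big)-F(y)\Big\|^2\le(1-\delta)\|w\|^2+2\delta\|w\|_1\max\Big(\|w\|_\infty,\frac{\|w\|_1}{k}\Big).\tag{2.1}$$

The proof rests on the following decomposition. Its first assertion is the polytope lemma of Cai and Zhang [5]. The second comes from building the decomposition by the pipage rounding of Ageev and Sviridenko [1].

**Proposition 2.2.** *Let $k\ge1$ be an integer, and let $w\in\mathbb R^N$ satisfy $\|w\|_\infty\le\tau$ and $\|w\|_1\le k\tau$. Then $w$ is a finite convex combination $\sum_l\lambda_lz_l$ of $k$-sparse vectors supported in the support of $w$, with $\|z_l\|_1=\|w\|_1$ and $\|z_l\|_\infty\le\tau$. The combination can be chosen so that*
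$$Q(w)\le\sum_l\lambda_lQ(z_l)$$
*for every quadratic form $Q$ that is nonnegative on $2$-sparse vectors.*

*Proof.* We use induction on the number of indices $j$ with $0<|w_j|<\tau$. If there is at most one, then $\|w\|_1\le k\tau$ forces $w$ to be $k$-sparse. Otherwise take two such indices $i,j$. Let $d$ have entries $d_i=\operatorname{sgn}w_i$ and $d_j=-\operatorname{sgn}w_j$, and zeros elsewhere. Put
$$w^+=w+\min(\tau-|w_i|,|w_j|)\,d,\qquad w^-=w-\min(|w_i|,\tau-|w_j|)\,d.$$
Both vectors are bounded by $\tau$, are supported in the support of $w$, have the same $\ell^1$-norm as $w$, and have fewer indices of the above kind. The vector $w$ lies on the segment between them, and $Q$ is convex on this segment because $Q(d)\ge0$. Now apply the induction hypothesis to $w^\pm$. $\square$

*Proof of Theorem 2.1.* By truncation and continuity we may assume that $w\in\mathbb R^N$. Define $G(c)=F(y+\sum_{j\le N}c_je_j)$ on $\mathbb R^N$. Changing one coordinate at a time shows that $G$ is Lipschitz. A Lipschitz map from $\mathbb R^N$ into a Hilbert space is differentiable almost everywhere (Rademacher's theorem; see [3, Chapter 6]).

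At a point $c$ of differentiability, set
$$Q(z)=\|G'(c)z\|^2-(1-\delta)\|z\|^2.$$
By (1.4), $0\le Q(z)\le2\delta\|z\|^2$ for all $k$-sparse $z$. Since $k\ge2$, Proposition 2.2 applies to $Q$ with $\tau=\max(\|w\|_\infty,\|w\|_1/k)$. It gives
$$Q(w)\le2\delta\max_l\|z_l\|^2\le2\delta\tau\|w\|_1.$$
Thus $\|G'(c)w\|\le B$ almost everywhere, where $B^2$ is the right side of (2.1).

By Fubini's theorem, for almost every $c$ this bound holds at almost every point of the segment $[c,c+w]$. Integration gives $\|G(c+w)-G(c)\|\le B$ for these $c$. By continuity the same is true for $c=0$. $\square$

## 3. Sparse reconstruction in the classical setting

In this section, we answer Question 1.

**Theorem 3.1.** *In the classical setting, let $k\ge3s/2$ be an integer, $t=k/s$ and $\delta=\delta_k(F)$.*

*(a) If $\delta<k/(k+2s)$, then $F$ admits stable reconstruction. More precisely, (1.2) implies $\|x^*-x^0\|\le\sqrt2E$ and $\|x^*-x^0\|_1\le2\sqrt sE$, where*
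$$E=\frac1{1-\kappa}\Big(\frac{2\sigma(x^0)}{\sqrt s}+\frac{\varepsilon}{\sqrt{1-\delta}}\Big),\qquad\kappa=\sqrt{\frac{1+\delta}{(1+t)(1-\delta)}}<1.$$

*(b) If $\delta\le k/(k+2s)$, then every $s$-sparse $x^0$ is the unique solution of (1.1) with $\varepsilon=0$.*

**Theorem 3.2.** *Let $s,k\ge1$ be integers and $\delta>k/(k+2s)$. For all large $N$ there are a $C^\infty$ map $F:\mathbb R^N\to\mathbb R^{N+2}$ with $F(0)=0$ and $\delta_k(F)\le\delta$, an $s$-sparse vector $x^0$, and a vector $x^1$, such that*
$$F(x^1)=F(x^0)\quad\text{and}\quad\|x^1\|_1<\|x^0\|_1.$$

From now on, given (1.2), we write $h=x^*-x^0$ and $\sigma=\sigma(x^0)$, and we assume $h\ne0$. We first recall the standard cone inequality, which holds in every triple. Let $P=P_i$ be such that $Px^0$ is a best approximator of $x^0$. By (iii),
$$\|Px^0\|_{\mathbf M}+\sigma\ge\|x^*\|_{\mathbf M}\ge\|Px^0\|_{\mathbf M}-\|Ph\|_{\mathbf M}+\|x^*-Px^*\|_{\mathbf M}.$$
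Therefore
$$\|x^*-Px^*\|_{\mathbf M}\le\|Ph\|_{\mathbf M}+\sigma,\qquad\|h-Ph\|_{\mathbf M}\le\|Ph\|_{\mathbf M}+2\sigma.\tag{3.1}$$

As in the argument of Candès, Romberg and Tao [6], we compare the largest entries of $h$ with the remaining ones. Theorem 2.1 takes the place of their triangle inequality for the tail.

*Proof of Theorem 3.1.* Let $S\subset K$ index the $s$ and the $k$ largest entries of $h$ in modulus, and let $\alpha$ be the $k$-th largest modulus. If there are fewer than $k$ indices, let $K$ contain all of them and put $\alpha=0$. Set $v=h_K$, $w=h-v$, and
$$b=\frac{\|h_S\|_1+2\sigma}{s},\qquad R^2=sb^2+(k-s)\alpha^2.$$
By (3.1) and the choice of $S$,
$$\|h-h_S\|_1\le sb.\tag{3.2}$$
Since $\|v\|^2\ge\|h_S\|_1^2/s+(k-s)\alpha^2$, the triangle inequality in $\mathbb R^2$ gives
$$R\le\|v\|+2\sigma/\sqrt s.\tag{3.3}$$

Put $X=\|w\|^2$ and $Y=\|w\|_1\max(\|w\|_\infty,\|w\|_1/k)$, so that $X\le Y$. We claim that
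$$X+tY\le R^2,\quad\text{with strict inequality if }\alpha>0.\tag{3.4}$$
Let $\beta=\alpha/b$ and $m=1-(t-1)\beta$. Then $\|w\|_\infty\le b\beta$, and (3.2) gives $\|w\|_1\le sb-(k-s)\alpha=sbm$. In particular $m\ge0$. Hence
$$X+tY\le sb^2\max\big(\beta m+m^2,\ (t+1)\beta m\big),\qquad R^2=sb^2\big(1+(t-1)\beta^2\big).$$
Direct expansion shows that
$$1+(t-1)\beta^2-\beta m-m^2=\beta\big((2t-3)m+t(t-1)\beta\big),$$
$$1+(t-1)\beta^2-(t+1)\beta m=1-(t+1)\beta+(t-1)(t+2)\beta^2.$$
As $t\ge3/2$, the first expression is nonnegative, and positive when $\beta>0$. The second is always positive, because its discriminant $9-2t-3t^2$ is negative. This proves (3.4).

Assume that $\delta\le t/(t+2)$, which is equivalent to $\kappa\le1$. By Theorem 2.1 and (3.4),
$$\begin{aligned}\|F(x^*)-F(x^0+v)\|^2&\le(1-\delta)X+2\delta Y\\&=\frac{1+\delta}{1+t}(X+tY)-\frac{t-(t+2)\delta}{1+t}(Y-X)\\&\le(1-\delta)\kappa^2R^2.\end{aligned}$$
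On the other hand, $\|F(x^0+v)-F(x^0)\|\ge\sqrt{1-\delta}\,\|v\|$, since $v$ is $k$-sparse. Together with (1.2), these bounds yield
$$\|v\|\le\kappa R+\frac{\varepsilon}{\sqrt{1-\delta}},\quad\text{with strict inequality if }\alpha>0.\tag{3.5}$$

If $\kappa<1$, then (3.3) and (3.5) give $R\le E$, and then $\|v\|\le E$. Also $\|w\|\le R$ by (3.4), and $\|h\|_1\le2sb\le2\sqrt sR$ by (3.2). This proves (a).

For (b), let $\sigma=\varepsilon=0$. If $\alpha>0$, then (3.3) and (3.5) give $\|v\|<R\le\|v\|$, which is impossible. If $\alpha=0$, then $h$ is $k$-sparse, and $F(x^0+h)=F(x^0)$ contradicts (1.4). So no $x^*\ne x^0$ satisfies (1.2). $\square$

For Theorem 3.2 we shear the identity by a function that no sparse increment can change by much. The shear identifies two points, but it also shortens some small increments. We restore their length by adding a circle, in the spirit of Nash's spirals [13].

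*Proof of Theorem 3.2.* Let $t=k/s$, $N=s+n$, $S=\{1,\dots,s\}$ and $0<\theta<1$. Put
$$e=\frac1{\sqrt s}\mathbf 1_S,\qquad w=\frac{\theta\sqrt s}{n}\mathbf 1_{S^c},\qquad x^0=-e,\qquad x^1=w.\tag{3.6}$$
Then $\|x^1\|_1=\theta\|x^0\|_1$. Choose a $C^\infty$ function $\phi:\mathbb R\to[0,1]$ with $\phi(0)=0$, $\phi(1)=1$ and $|\phi'|\le1/\theta$. Define
$$\psi(x)=\frac1n\sum_{j\notin S}\phi\Big(\frac{nx_j}{\theta\sqrt s}\Big),\qquad G(x)=\Big(x-\psi(x)(e+w),\ \frac{\cos2\pi\langle x,e\rangle}{2\pi},\ \frac{\sin2\pi\langle x,e\rangle}{2\pi}\Big).$$
Since $\psi(x^0)=0$ and $\psi(x^1)=1$, we have $G(x^0)=G(x^1)=(-e,\frac1{2\pi},0)$.

Take any $x$ and any $k$-sparse $z$. Put $p=\langle z,e\rangle$ and $q=\psi(x+z)-\psi(x)$. Then
$$|q|\le\frac kn,\qquad|p|+|q|\le\frac{\|z_S\|_1}{\sqrt s}+\frac{\|z_{S^c}\|_1}{\theta^2\sqrt s}\le\theta^{-2}\sqrt t\,\|z\|.\tag{3.7}$$
The norm $\|G(x+z)-G(x)\|$ differs by at most $|q|\|w\|\le\theta^{-1}\sqrt{k/n}\,\|z\|$ from the number $D\ge0$ given by
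$$D^2=\|z-qe\|^2+\frac{\sin^2\pi p}{\pi^2}=\|z\|^2-p^2+(p-q)^2+\frac{\sin^2\pi p}{\pi^2}.$$
By (3.7),
$$D^2\le\|z\|^2+(p-q)^2\le(1+\theta^{-4}t)\|z\|^2.$$

For the lower bound we distinguish two cases. If $|p|\le n^{-1/2}$, the inequality $\sin^2u\ge u^2-u^4/3$ gives $\pi^{-2}\sin^2\pi p\ge(1-4/n)p^2$. If $|p|>n^{-1/2}$, then $(p-q)^2\ge p^2-2|p|k/n\ge(1-2k/\sqrt n)p^2$. Since $|p|\le\|z\|$, in both cases
$$D^2\ge\big(1-\max(4/n,\,2k/\sqrt n)\big)\|z\|^2.$$

Thus $A_n\|z\|\le\|G(x+z)-G(x)\|\le B_n\|z\|$, where $A_n\to1$ and $B_n^2\to1+\theta^{-4}t$ as $n\to\infty$. The map $F=\sqrt{2/(A_n^2+B_n^2)}\,(G-G(0))$ therefore satisfies
$$\delta_k(F)\le\frac{B_n^2-A_n^2}{B_n^2+A_n^2}\longrightarrow\frac{t}{t+2\theta^4}.$$
The limit is less than $\delta$ when $\theta$ is close to $1$. $\square$

The two theorems combine to give a characterization.

**Corollary 3.3.** *Fix integers $s\ge1$ and $k\ge3s/2$. The condition $\delta_k(F)\le\delta$ guarantees exact recovery of all $s$-sparse vectors by noiseless $\ell^1$-minimization, for all maps $F$ in all dimensions, if and only if $\delta\le k/(k+2s)$.*

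**Remark 3.4.** The failure also occurs with few measurements. The first block of $G(x+z)-G(x)$ is $z-q(e+w)$, which lies in one of $\binom Nk$ subspaces of dimension at most $k+1$. A union of $L$ subspaces of dimension at most $d$ embeds linearly, with norms preserved up to factors $1\pm\eta$, in dimension $C_\eta(d+\log L)$; this follows from [2, Lemma 5.1] and a union bound. Composing the first block with such an embedding reduces the target dimension in Theorem 3.2 to $O(\log N)$ for fixed $s,k,\delta$.

## 4. Sparse reconstruction for general triples

In this section, we answer Question 2.

**Theorem 4.1.** *Let $(\mathbf A,\mathbf M,\mathbf H_1)$ be a sparse approximation triple. If $\delta:=\delta_{2\mathbf A}(F)<1/(1+3\rho)$, then $F$ admits stable reconstruction, with $C$ depending only on $\delta$ and $\rho$.*

To apply Theorem 2.1, we need an orthogonal expansion of the error. Its proof is given in Appendix A.

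**Proposition 4.2.** *Under (1.2), there are a finite or infinite orthonormal sequence $e_j\in\mathbf A$ and numbers $b_1\ge b_2\ge\cdots>0$ such that $h=\sum_jb_je_j$ converges absolutely in $\mathbf M$, and*
$$m:=\sum_{j\ge3}b_j\le\rho b_1+2\sqrt{a_{\mathbf A}}\,\sigma,\qquad\|h\|_{\mathbf M}\le2\sqrt{s_{\mathbf A}}\,b_1+2\sigma.\tag{4.1}$$

*Proof of Theorem 4.1.* We first show that
$$(1-\delta)b_1-3\delta m\le3\varepsilon.\tag{4.2}$$
If $m=0$, then $h\in2\mathbf A$ and (4.2) follows from (1.4). So assume that $m>0$ and that the left side of (4.2) is positive. Put
$$v=(b_1+\tfrac32m)e_1+(b_2+\tfrac12m)e_2\in2\mathbf A,\qquad U=\sqrt{1-\delta}\,\|v\|,\qquad V=\|F(x^*)-F(x^0+v)\|.$$
By (1.2) and (1.4), $U-V\le\varepsilon$.

The coefficient sequence of $h-v$ is $(-\frac32m,-\frac12m,b_3,b_4,\dots)$. It has $\ell^1$-norm $3m$ and $\ell^\infty$-norm $\frac32m$. Hence Theorem 2.1 with $k=2$ gives
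$$V^2\le(1-\delta)\|h-v\|^2+9\delta m^2.$$
Moreover, since $\sum_{j\ge3}b_j^2\le mb_2$,
$$\|v\|^2-\|h-v\|^2=b_1^2+3mb_1+b_2^2+mb_2-\sum_{j\ge3}b_j^2\ge b_1(b_1+3m).$$
Consequently
$$U^2-V^2\ge(b_1+3m)\big((1-\delta)b_1-3\delta m\big)>0.$$
Dividing by $U+V\le2U\le2\sqrt2\,(b_1+3m)$ proves (4.2).

By (4.1) and (4.2),
$$\big(1-(1+3\rho)\delta\big)b_1\le3\varepsilon+6\delta\sqrt{a_{\mathbf A}}\,\sigma.$$
Now (1.3) follows from (4.1) and $\|h\|\le2b_1+m$. $\square$

The next example adapts the logarithmic spiral from the theory of maps with small strain; cf. John [11].

**Example 4.3.** Let $T$ be bounded and linear with $\delta_{2\mathbf A}(T)<1/(1+3\rho)$. For $\eta>0$, put $\nu(x)=\|x\|+\|Tx\|$, $\vartheta(x)=\min(\pi,\eta\log^+\nu(x))$, and
$$F(x)=\big(\cos\vartheta(x)\,Tx,\ \sin\vartheta(x)\,Tx\big).$$
If $z=x-y\in2\mathbf A$ and $\nu(y)\le\nu(x)$, then
$$\big|\|F(x)-F(y)\|-\|Tz\|\big|\le(\vartheta(x)-\vartheta(y))\,\nu(y)\le\eta\,\nu(z)\le3\eta\|z\|.$$
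So Theorem 4.1 applies for small $\eta$.

However, $F=(T,0)$ near the origin and $F=-(T,0)$ outside a ball. Thus (1.6) fails for large $x,y\in\mathbf A_i$ with small nonzero difference. Also, every linear $L$ satisfies
$$\gamma_{F,L}(2\mathbf A)\|z\|\ge\max_\pm\|Lz\pm(Tz,0)\|\ge\|Lz\|,\qquad z\in2\mathbf A.$$
Hence $\delta_{2\mathbf A}(L)+\gamma_{F,L}(2\mathbf A)^2\ge1$, and (1.5) fails for every choice of the linear operator.

**Example 4.4.** The order $1/\rho$ cannot be improved, even for linear maps. Given $\rho>2$, let $n=\lceil\rho\rceil-1$. Let $\mathbf A$ be the union of the coordinate axes of $\mathbb R^{n+1}$, with $\|x\|_{\mathbf M}=\rho|x_0|+\sum_{j=1}^n|x_j|$. Then $s_{\mathbf A}=\rho^2$ and $a_{\mathbf A}=1$.

Let the columns of $T$ be unit vectors with mutual inner products $-1/n$. Then $\delta_{2\mathbf A}(T)=1/n\le1/(\rho-1)$. The columns sum to zero, so $(-1,0,\dots,0)$ and $(0,1,\dots,1)$ have the same image, and the second vector has the smaller $\mathbf M$-norm.

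## 5. Maps close to a linear operator

In this section, we answer Question 3. For $r>0$ and $0\le\delta<1$, define
$$g_r(\delta)=\min_{0\le\xi\le\delta}\frac{1-\xi-r\sqrt{\delta^2-\xi^2}}{\sqrt{1-\xi}}.$$
By the Cauchy–Schwarz inequality,
$$g_r(\delta)\ge1-\delta\sqrt{1+r^2}\quad\text{whenever}\quad\delta\sqrt{1+r^2}\le1.\tag{5.1}$$

**Theorem 5.1.** *Let $T$ be bounded and linear, $\delta=\delta_{2\mathbf A}(T)<1$ and $\gamma=\gamma_{F,T}(2\mathbf A)$. Put $r=1$ in the classical setting, and $r=1+\rho$ for an arbitrary triple. If*
$$\gamma\sqrt{1+r^2}<g_r(\delta),\tag{5.2}$$
*then $F$ admits stable reconstruction. In particular, this holds when $(\delta+\gamma)\sqrt{1+r^2}<1$.*

Since $\sqrt{1+(1+\rho)^2}\le\sqrt2+\rho$, condition (1.5) implies (5.2). For $\gamma=0$, the classical case is the theorem of Cai and Zhang [5], and linear bounds of the form $(1+r^2)^{-1/2}$ for unions of subspaces are due to Traonmilin and Gribonval [15]. The new point is the dependence on $\gamma$.

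*Proof.* Put $\eta=2\sqrt{a_{\mathbf A}}\,\sigma$. We can write $h=v+w$, where $0\ne v\in\mathbf A$, $\|h\|_{\mathbf M}\le2\sqrt{s_{\mathbf A}}\|v\|+2\sigma$, and $w$ lies in the closed convex hull in $\mathbf M$ of
$$Z=\{z\in\mathbf A:\ z\perp v,\ \|z\|\le r\|v\|+\eta\}.$$
For a general triple, take $v=b_1e_1$ in Proposition 4.2 and note that $\sum_{j\ge2}b_j\le(1+\rho)b_1+\eta$. In the classical setting, take $v=h_S$ as in Section 3. By (3.2), Proposition 2.2 applies to the truncations of $w$ with $k=s$ and $\tau=b$. The resulting sparse vectors have norm at most $\sqrt s\,b\le\|v\|+\eta$.

Let $w'=\sum_l\lambda_lz_l$ be a finite convex combination of elements of $Z$. Adding the increments $\lambda_l(v+z_l)\in2\mathbf A$ one at a time gives
$$\|F(x^0+v+w')-F(x^0)-T(v+w')\|\le\gamma\big(\sqrt{1+r^2}\,\|v\|+\eta\big).\tag{5.3}$$
Write $\|Tv\|^2=(1-\xi)\|v\|^2$, where $|\xi|\le\delta$. On the span of $v$ and $z_l$, the symmetric form $\langle T\cdot,T\cdot\rangle-\langle\cdot,\cdot\rangle$ has norm at most $\delta$. Since $v\perp z_l$, it follows that $|\langle Tv,Tz_l\rangle|\le\sqrt{\delta^2-\xi^2}\,\|v\|\|z_l\|$. Using $\delta^2-\xi^2\le2(1-\xi)$, we obtain
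$$\|T(v+w')\|\ge\frac{\langle Tv,T(v+w')\rangle}{\|Tv\|}\ge\Big(\sqrt{1-\xi}-r\sqrt{\frac{\delta^2-\xi^2}{1-\xi}}\Big)\|v\|-\sqrt2\,\eta.$$
The bracket does not increase when $\xi$ is replaced by $|\xi|$, so it is at least $g_r(\delta)$. Combining this with (5.3) and letting $w'\to w$ gives
$$\big(g_r(\delta)-\gamma\sqrt{1+r^2}\big)\|v\|\le\varepsilon+(\sqrt2+\gamma)\eta.$$
Since $\|h\|\le(1+r)\|v\|+\eta$, the estimates (1.3) follow. The last assertion is a consequence of (5.1). $\square$

In the classical setting, the boundary of the region (5.2) is optimal among conditions independent of $s$. For $\delta>1/\sqrt2$, recovery can already fail with $\gamma=0$ [9]. The next theorem covers the remaining range. The form of its matrix $T$ is taken from the linear examples in [5, 9].

**Theorem 5.2.** *Let $0\le\delta\le1/\sqrt2$ and $\sqrt2\gamma>g_1(\delta)$. There are an integer $s$ and matrices $T,F$ with $\delta_{2s}(T)\le\delta$ and $\gamma_{F,T}(2\mathbf A)\le\gamma$, such that $Fx^1=Fx^0$ and $\|x^1\|_1<\|x^0\|_1$ for some $x^1$ and some $s$-sparse $x^0$.*

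*Proof.* Use the notation (3.6), and put $h=e+w$. We first find $T$ with $\delta_{2s}(T)\le\delta$ and
$$\sqrt2\,\|Th\|<(1+\theta)\gamma.\tag{5.4}$$
If $\delta=0$, then $g_1(0)=1$, and we take $T=I$, $n/s$ large and $\theta$ close to $1$.

If $\delta>0$, choose $\xi\in[0,\delta)$ with
$$f:=\frac{1-\xi-\sqrt{\delta^2-\xi^2}}{\sqrt{1-\xi}}<\sqrt2\gamma.$$
By (5.1), $f\ge0$. Let $n=\lfloor s(1-\xi)/(\delta-\xi)\rfloor\ge s$ and
$$\zeta=s^{-1/2}\big(\sqrt{\delta+\xi}\,\mathbf 1_S+\sqrt{\delta-\xi}\,\mathbf 1_{S^c}\big).$$
Since $\|\zeta\|^2\le1+\delta$, there is a matrix $T$ with $T^*T=(1+\delta)I-\zeta\zeta^*$. The $2s$ largest squared entries of $\zeta$ sum to $2\delta$, so $\delta_{2s}(T)\le\delta$. As $s\to\infty$ and $\theta\to1$,
$$\|Th\|^2\longrightarrow(1+\delta)\Big(1+\frac{\delta-\xi}{1-\xi}\Big)-\big(\sqrt{\delta+\xi}+\sqrt{\delta-\xi}\big)^2=f^2.$$
This gives (5.4).

Finally, define
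$$Fx=Tx-\frac{\sum_jx_j}{(1+\theta)\sqrt s}\,Th.$$
Then $Fh=0$, so $Fx^1=Fx^0$. For $2s$-sparse $z$ we have $|\sum_jz_j|\le\sqrt{2s}\,\|z\|$, and (5.4) yields $\gamma_{F,T}(2\mathbf A)\le\gamma$. $\square$

## Appendix A. Orthogonality of the greedy expansion

This appendix proves Proposition 4.2. The greedy algorithm used here, and its convergence, come from [14]. The additional observation is that its terms are orthogonal. This follows from Cunningham's theorem [8] that projections with property (iii) commute, whose short proof we include.

*Proof of Proposition 4.2.* Let $P_i$ and $Q=P_j$ be two of the projections, and let $x\in\mathbf M$. Apply (iii) first with $P_i$ and then with $Q$. Since $(I-Q)(I-P_i)Q=-(I-Q)P_iQ$, we get
$$\begin{aligned}\|Qx\|_{\mathbf M}&=\|QP_iQx\|_{\mathbf M}+\|Q(I-P_i)Qx\|_{\mathbf M}+2\|(I-Q)P_iQx\|_{\mathbf M}\\&\ge\|Qx\|_{\mathbf M}+2\|(I-Q)P_iQx\|_{\mathbf M}.\end{aligned}$$
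Hence $P_iQ=QP_iQ$ on $\mathbf M$, and on $\mathbf H_1$ by density. Taking adjoints gives $QP_i=P_iQ$.

Set $h_0=h$. For $n\ge0$, let $u_n=P_{i_n}h_n$ be a best approximator of $h_n$, and put $h_{n+1}=h_n-u_n$. Then
$$u_n=P_{i_n}(I-P_{i_{n-1}})\cdots(I-P_{i_0})h.$$
By commutativity, $P_{i_j}u_n=0$ for $j<n$. Thus the vectors $u_n$ are mutually orthogonal.

By (iii), $\|h_n\|_{\mathbf M}=\|u_n\|_{\mathbf M}+\|h_{n+1}\|_{\mathbf M}$. So $\sum_n\|u_n\|_{\mathbf M}<\infty$, and $h_n$ has a limit $h_\infty$ in $\mathbf M$. For each $i$, $\|P_ih_n\|_{\mathbf M}\le\|u_n\|_{\mathbf M}\to0$. Therefore $h_\infty\perp\mathbf A$, and $h_\infty=0$ by (iv). Consequently $h=\sum_nu_n$, and (3.1) gives
$$\sum_{n\ge1}\|u_n\|_{\mathbf M}=\sigma(h)\le\|u_0\|_{\mathbf M}+2\sigma\le\sqrt{s_{\mathbf A}}\,\|u_0\|+2\sigma.$$
By the definition of $a_{\mathbf A}$, $\|u_{n+1}\|\le\sqrt{a_{\mathbf A}}\,\|u_n\|_{\mathbf M}$. Hence
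$$\sum_{n\ge2}\|u_n\|\le\rho\|u_0\|+2\sqrt{a_{\mathbf A}}\,\sigma,\qquad\|h\|_{\mathbf M}\le2\sqrt{s_{\mathbf A}}\,\|u_0\|+2\sigma.$$
List the nonzero $u_n$ as $b_je_j$ in order of decreasing Hilbert norm. Then $\|u_0\|\le b_1$ and $\sum_{j\ge3}b_j\le\sum_{n\ge2}\|u_n\|$, which proves (4.1). $\square$

**Remark A.1.** The constants in [14, Theorem 4.1] can also be relaxed. That theorem assumes, for all $x,y\in\mathbf M$, the sparse Riesz and almost linear properties
$$\|x\|\le D\|F(x)\|+\beta\sqrt{a_{\mathbf A}}\,\sigma(x),$$
$$\|F(x)-F(y)-F(x-y)\|\le\gamma_1\|x-y\|+\gamma_2\sqrt{a_{\mathbf A}}\,(\sigma(x)+\sigma(y)),$$
with $2D\gamma_1+(D\gamma_1+D\gamma_2+\beta)\rho<1$. By (3.1),
$$\sigma(x^*)\le\sqrt{s_{\mathbf A}}\|h\|+\sigma,\qquad\sigma(h)\le\sqrt{s_{\mathbf A}}\|h\|+2\sigma,\qquad\|h\|_{\mathbf M}\le2\sqrt{s_{\mathbf A}}\|h\|+2\sigma.$$
Applying the first property to $h$ and the second to $(x^*,x^0)$ gives
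$$\big(1-D\gamma_1-(D\gamma_2+\beta)\rho\big)\|h\|\le D\varepsilon+2(D\gamma_2+\beta)\sqrt{a_{\mathbf A}}\,\sigma.$$
Thus $D\gamma_1+(D\gamma_2+\beta)\rho<1$ already implies stable reconstruction.
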